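\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{A short proof that high edge-connectivity does not force edge-disjoint back and forth paths in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jo\'o proved that for every $k\in\mathbb{N}$ some $k$-edge-connected digraph has two vertices $s,t$ such that each $s\rightarrow t$ path shares an edge with each $t\rightarrow s$ path. We give a short, self-contained proof. Our digraph, a contraction of Jo\'o's, grows from a single path by a single rule. One extremal choice gives its edge-connectivity, and one cut rules out the two paths.
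\end{abstract}

\section{Introduction}
\subsection{Basic notions}
Paths and cycles are finite and directed, and they repeat no vertex. A $u\rightarrow v$ path starts at $u$ and ends at $v$. Lengths are measured in edges. An edge \emph{leaves} a vertex set $X$ if its tail is in $X$ and its head is not. A digraph $D=(V,A)$ is \emph{connected} if every vertex can be reached from every other one by a path, and it is \emph{$k$-edge-connected} if it stays connected whenever fewer than $k$ edges are deleted. Equivalently, at least $k$ edges leave every $X$ with $\varnothing\neq X\subsetneq V$.

\subsection{Background and Motivation}
In a finite digraph, one can join two vertices at the cost of only one unit of edge-connectivity.

\begin{theorem}[W. Mader \cite{mader}]
For any vertices $s,t$ of a finite $(k+1)$-edge-connected digraph, some $s\rightarrow t$ path has the property that deleting its edges leaves a $k$-edge-connected digraph.
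\end{theorem}

In particular, a finite $2$-edge-connected digraph has edge-disjoint $s\rightarrow t$ and $t\rightarrow s$ paths for all $s$ and $t$. R. Aharoni and C. Thomassen \cite{AT} showed that several basic connectivity theorems, among them Edmonds' branching theorem, do not extend to the infinite case. A. Jo\'o \cite{joo} proved that in infinite digraphs no finite edge-connectivity guarantees even these two paths. Undirected graphs behave differently: by a theorem of A. Assem and R. B. Richter \cite{AR}, for odd $k$ any $k$ vertex pairs of an infinite $(k+1)$-edge-connected graph can be joined by edge-disjoint paths.

We give a simpler proof of Jo\'o's theorem. The self-similar pattern behind the example is due to Jo\'o (see Remark \ref{relation}), and so is the idea of passing from two edge-disjoint paths to two such paths in a copy of the digraph. Our contribution is the description of the example and its verification. In \cite{joo} the edge-connectivity is obtained in four stages: the analysis of a finite quotient, a proof of connectedness by explicit paths and induction, a statement on deleting edges from the copies, and an induction on the edge-connectivity. We replace all four by one observation: the last path of the construction that is split by a finite cut alternates between its two sides. For the other half of the theorem, \cite{joo} follows the two paths through three cuts. We use parity and count the crossings of one cut. No earlier result is used.

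\section{Main result}

\begin{theorem}[A. Jo\'o \cite{joo}]\label{main}
For every $k\in\mathbb{N}$ there are a $k$-edge-connected digraph $D$ and vertices $s,t$ of $D$ such that each $s\rightarrow t$ path shares an edge with each $t\rightarrow s$ path.
\end{theorem}

\begin{proof}
We may assume that $k\geq 1$. Let $n=2k+1$. The digraph $D=(V,A)$ is the union of pairwise edge-disjoint paths of length $n$, which we call \emph{ears}. The only ear of generation $0$ is an $s\rightarrow t$ path. For $m=0,1,\dots$ the ears of generation $m+1$ are produced by the following rule (see Figure \ref{rule}).

\begin{quote}
For each ear $R=x_0,\dots,x_n$ of generation $m$ and each $0<i<n$, add an $x_{i+1}\rightarrow x_{i-1}$ path $R_i$ of length $n$ with its own new inner vertices.
\end{quote}
We call $R_1,\dots,R_{n-1}$ the \emph{children} of $R$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth]
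\foreach \i in {0,...,5} \node (x\i) at (2*\i,0) {$x_{\i}$};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5} \draw[->,thick] (x\i) -- (x\j);
\draw[->,dashed] (x2) to[bend right=40] node[above] {$R_1$} (x0);
\draw[->,dashed] (x3) to[bend left=40] node[below] {$R_2$} (x1);
\draw[->,dashed] (x4) to[bend right=40] node[above] {$R_3$} (x2);
\draw[->,dashed] (x5) to[bend left=40] node[below] {$R_4$} (x3);
\end{tikzpicture}
\caption{An ear and its children for $k=2$. Each dashed arrow is a path of length $5$, which gets four children of its own.}\label{rule}
\end{figure}

\begin{remark}\label{relation}
One obtains $D$ from the digraph of \cite{joo} by contracting every bundle of parallel edges. We will not need this fact.
\end{remark}

\begin{lemma}\label{connectivity}
At least $k$ edges leave every $X$ with $\varnothing\neq X\subsetneq V$.
\end{lemma}
\begin{subproof}
We may assume that only finitely many edges leave $X$. Call an ear \emph{split} if it meets both sides $X$ and $V\setminus X$. Some ear is split, for otherwise all ears would lie on the side of $s$, since every child meets its parent.

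A split ear $R$ has an edge whose ends are on different sides. This edge lies on one of the cycles formed by $x_{i-1},x_i,x_{i+1}$ and $R_i$, and that cycle must contain an edge leaving $X$. Thus $R$ or a child of $R$ contains one of the finitely many edges leaving $X$. Hence only finitely many ears are split.

Take a split ear $x_0,\dots,x_n$ of largest generation. None of its children is split, so $x_{i-1}$ and $x_{i+1}$ are on the same side for all $0<i<n$. Being split, the ear therefore alternates between the two sides, and at least $k$ of its $2k+1$ edges leave $X$.
\end{subproof}

\begin{lemma}\label{nopaths}
Each $s\rightarrow t$ path in $D$ shares an edge with each $t\rightarrow s$ path.
\end{lemma}
\begin{subproof}
Let $D_m$ be the union of the ears of generation at most $m$. As paths are finite, it suffices to prove the statement for every $D_m$. We use induction on $m$. In $D_0$ there is no $t\rightarrow s$ path.

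The digraph $D_{m+1}$ consists of the first ear $s=x_0,\dots,x_n=t$ and, for each $0<i<n$, a copy of $D_m$ grown from its $i$th child. This copy is attached to the rest only at $x_{i+1}$ and $x_{i-1}$, which play the roles of $s$ and $t$ in it. So the vertices $x_j$ divide any path between $s$ and $t$ into moves of two kinds. A \emph{step} is an edge $(x_i,x_{i+1})$. A \emph{jump} goes from $x_{i+1}$ to $x_{i-1}$, or in the opposite direction, inside the copy attached at these vertices.

Suppose that an $s\rightarrow t$ path $P$ and a $t\rightarrow s$ path $Q$ in $D_{m+1}$ are edge-disjoint. Jumps preserve the parity of the index and $n$ is odd, so $Q$ makes a step $(x_i,x_{i+1})$. This is a move out of $L=\{x_0,\dots,x_i\}$. Since $Q$ starts outside $L$ and ends in $L$, it moves into $L$ at least twice. The only possible moves into $L$ are the jumps
\[
x_{i+2}\rightarrow x_i\qquad\text{and}\qquad x_{i+1}\rightarrow x_{i-1},
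\]
so both exist and $Q$ makes both. The path $P$ has to move out of $L$, and it cannot use the edge $(x_i,x_{i+1})$. It therefore makes one of these two jumps in the opposite direction. This gives edge-disjoint paths in both directions between the attachment vertices of a copy of $D_m$, contrary to the induction hypothesis.
\end{subproof}

Lemmas \ref{connectivity} and \ref{nopaths} prove the theorem.
\end{proof}

\begin{remark}
The example in \cite{joo} has bounded degrees, and it is noted there that it can be made free of parallel edges and $k$-connected (that is, connected after the deletion of fewer than $k$ vertices). Our $D$ has infinite degrees, but the standard device of expanding vertices into rays gives all three properties at once. Replace each $v\in V$ by vertices $v^0,v^1,\dots$, with an edge $(v^a,v^b)$ whenever $0<|a-b|\leq k$. Attach the countably many old edges at $v$ to distinct vertices $v^a$.

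The new digraph has no parallel edges, and its in- and out-degrees are at most $2k+1$. If we delete fewer than $k$ vertices, then what remains of each $\{v^0,v^1,\dots\}$ is connected, and fewer than $k$ old edges are lost. So the digraph is $k$-connected by Lemma \ref{connectivity}. Edge-disjoint $s^0\rightarrow t^0$ and $t^0\rightarrow s^0$ paths would project to edge-disjoint walks in $D$, and these would contain two paths contradicting Lemma \ref{nopaths}.
\end{remark}

\end{document}
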